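\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Exact tunneling probabilities for Hawking radiation]{Exact tunneling probabilities for Hawking radiation in the Nariai case and for de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact form of the tunneling picture for black holes with a cosmological horizon, including backscattering and superradiance. It applies to charged scalar and Dirac fields on the charged Nariai manifold and, assuming mode stability for scalars, on Kerr-Newman-de Sitter black holes. In each mode the Unruh state consists of two independent kinds of pairs, which straddle the whole region between the horizons. Their conditional creation probabilities are given by the eigenvalues of the monodromy of the radial equation along a figure-eight contour around the two horizons. The Hamilton-Jacobi rate is an upper bound, attained only in the absence of reflection. On the Nariai manifold we find an elementary exact exponent, which interpolates between the Hawking and Schwinger actions. From it we obtain in closed form the generating function of all the cumulants of the emitted charge, and the decay rate of the vacuum.
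\end{abstract}

\maketitle

\section{Introduction}

The description of the Hawking effect \cite{hawking} as a tunneling process goes back to Damour and Ruffini \cite{dr}. It is now mostly used in its semiclassical versions \cite{srinivasan,parikh,vanzo}. In the Hamilton-Jacobi (HJ) one, the action $S$ is computed along a path through the horizon, and one sets
\beq
\Gamma=\exp(-2\,\mathrm{Im}\,S). \label{hj}
\eeq
As a statement about short-distance correlations at one horizon, (\ref{hj}) has a rigorous basis \cite{moretti}. Belgiorno, Cacciatori and Dalla Piazza \cite{bcd}, following Nikishov \cite{nikishov}, read $\Gamma$ as the conditional probability $P(1|0)=P(1)/P(0)$ of creating a pair in a given mode, and tested this on the charged Nariai manifold. They computed the fluxes explicitly for the massless neutral s-wave, and treated the other modes through the branch point at a single horizon. Backscattering is left out in this way. Moreover, in the level-crossing region (\ref{hj}) exceeds one, which is impossible for a bosonic $P(1|0)$.

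Mean numbers of pairs on Nariai backgrounds have since been computed exactly, also with rotation and for fermions \cite{chen1,chen2,chen3}, and the discharge has been studied semiclassically \cite{aalsma1,aalsma2}. The mean current in $dS_2$ is known \cite{frob,stahl}. For general black holes, greybody factors have been expressed through monodromy data \cite{castro,cunha}. Given the greybody factor, the distribution of the net number of quanta in a mode follows from \cite{bekenstein,panangaden} or from the Levitov-Lesovik formula \cite{levitov}; see \cite{shocks} for de Sitter black holes. As far as we know, these works give neither an exact counterpart of (\ref{hj}), with the pairs to which it refers, nor the statistics of the total emitted charge in closed form. We provide both.

Let $\sigma=1$ for scalars and $\sigma=-1$ for Dirac fields. Let $M$ be the monodromy of the radial equation, in regular coordinates, along a figure-eight contour around the two horizons. Our main result (sect.~\ref{sec-exact}) is that each mode contains two independent kinds of pairs, one emitting and one absorbing a quantum, whose conditional probabilities $\Gamma_+$ and $\Gamma_-$ are exactly given by
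\beq
\mathrm{spec}\,M=\{\sigma\Gamma_+,\ \sigma/\Gamma_-\}. \label{main}
\eeq
On the Nariai manifold (sect.~\ref{sec-nariai}) this becomes
\beq
\Gamma_\pm=e^{-\theta\pm2\pi\lambda},\qquad
\cosh\theta=\cosh2\pi\omega+\cosh2\pi\mu+\sigma\cosh2\pi\lambda, \label{law}
\eeq
where $\omega$, $\lambda$ and $\mu$ are the dimensionless energy, electric force and effective mass. We compare (\ref{law}) with the HJ formalism in sect.~\ref{sec-compare} and sum over frequencies in sect.~\ref{sec-total}. In sect.~\ref{sec-smatrix} we show that the horizon rate (\ref{hj}) is always an upper bound for $\Gamma_+$.

Some of our tools come from other contexts. Vacuum modes were continued through two horizons in the open charts of de Sitter space \cite{sasaki,maldacena}. Radial contours encircling a horizon appear in real-time holography \cite{glorioso}. The splitting of a pure Gaussian state into pairs is a general fact \cite{botero}. Throughout, the fields are free, the background is fixed, and we use the usual quantization by continuum modes.

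\section{The HJ method with two horizons}\label{sec-hj}

We place the black hole horizon ($h=b$) at $x=-1$ and the cosmological one ($h=c$) at $x=1$. For real frequency $\omega$ and fixed angular quantum numbers, we consider the scalar and Dirac radial equations
\begin{gather}
\big((1-x^2)DR'\big)'+\Big(\frac{Dq^2}{1-x^2}-V\Big)R=0, \label{kg}\\
R_1'-\frac{iq}{1-x^2}R_1=\frac{wR_2}{\sqrt{1-x^2}},\qquad
R_2'+\frac{iq}{1-x^2}R_2=\frac{w^*R_1}{\sqrt{1-x^2}}. \label{dirac}
\end{gather}
The functions $D,q,V,w$ are holomorphic near $[-1,1]$. On the real axis $D,q,V$ are real and $D>0$. We write $g^*(x)=\overline{g(\bar x)}$.

Fields of mass $m_0$ and charge $e$ on a non-extremal Kerr-Newman-de Sitter black hole are of this type \cite{carter,bc}. Let $Q$, $a_0$ and $L$ be the charge, the rotation parameter and the de Sitter radius, and let $\Delta_r$ be the quartic horizon function, with outer roots $r_0\mp\epsilon$. Then $r=r_0+\epsilon x$, $\Delta_r=\epsilon^2(1-x^2)D$, and
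\beq
q=\frac{\Xi[(r^2+a_0^2)\omega-a_0m]-eQr}{\epsilon D},\quad
V=m_0^2r^2+\Lambda_{lm},\quad w=\frac{k_{jm}+im_0r}{\sqrt D}, \label{knds}
\eeq
with $\Xi=1+a_0^2/L^2$ and real separation constants $\Lambda_{lm}$, $k_{jm}$. We define
\[
\alpha_b=2\pi q(-1),\quad \alpha_c=2\pi q(1),\quad
\alpha=\tfrac12(\alpha_c+\alpha_b),\quad \delta=\tfrac12(\alpha_c-\alpha_b).
\]
In terms of the angular velocity, potential and temperature of the horizon, one has $\alpha_h=(\omega-m\Omega_h-e\Phi_h)/T_h$.

We pass to coordinates, gauge and spin frame which are regular on both future horizons. With $\varphi'=xq/(1-x^2)$, this amounts to setting
\[
R=e^{i\varphi}f,\qquad R_1=\sqrt{1+x}\,e^{i\varphi}f_1,\qquad R_2=\sqrt{1-x}\,e^{i\varphi}f_2 .
\]
The equations become
\begin{gather}
\big((1-x^2)Df'\big)'+2ixDq\,f'+\big(i(xDq)'+Dq^2-V\big)f=0, \label{kgreg}\\
(1+x)f_1'=(iq-\tfrac12)f_1+wf_2,\qquad (1-x)f_2'=(\tfrac12-iq)f_2+w^*f_1 . \label{direg}
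\end{gather}
In these coordinates the momentum of a particle leaving the horizon $h$ has a simple pole with residue $\alpha_h/2\pi$. So (\ref{hj}) gives the usual rates $\Gamma_h=e^{-\alpha_h}$.

The radial flux of two solutions is, respectively,
\begin{align*}
J(f,g)&=-i(1-x^2)D\,(f^*g'-f^{*\prime}g)+2xDq\,f^*g,\\
J(f,g)&=(1+x)f_1^*g_1-(1-x)f_2^*g_2 .
\end{align*}
It is constant along any complex path on which $f^*$ and $g$ are continued.

The horizons are regular singular points, with exponents
\[
0\qquad\text{and}\qquad \rho_h=\frac{i\alpha_h}{2\pi}-\frac{1-\sigma}{4}.
\]
For scalars we leave out the isolated frequencies where $\alpha_b\alpha_c=0$. At each horizon there is then a holomorphic solution $f_h^r$, which falls through it. There is also a singular solution $f_h^s$, which leaves it, and equals $(1+x)^{\rho_b}$ or $(1-x)^{\rho_c}$ times a holomorphic function. Evaluating $J$ at the horizons, we see that they can be normalized so that, on $(-1,1)$,
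\beq
\begin{gathered}
J(f_b^s,f_b^s)=-J(f_b^r,f_b^r)=\eta_b,\qquad
J(f_c^r,f_c^r)=-J(f_c^s,f_c^s)=\eta_c,\\
J(f_h^r,f_h^s)=0 .
\end{gathered}\label{flux}
\eeq
Here $\eta_h=\mathrm{sgn}\,\alpha_h$ for scalars and $\eta_h=1$ for Dirac fields. The mixed term vanishes because it is both a constant and a non-integer power times a holomorphic function.

For scalars we assume mode stability: no nonzero solution with $\mathrm{Im}\,\omega\geq0$ is holomorphic at both horizons. This is the usual condition in the construction of the Unruh state \cite{klein}. We use it only for real $\omega$, and we prove it for the Nariai manifold in sect.~\ref{sec-nariai}. For Dirac fields and real $\omega$ it is automatic, since $f_b^r$ and $f_c^r$ carry fluxes of opposite sign.

\section{Exact tunneling and pair creation \`a la Nikishov}\label{sec-exact}

Choose $x_1<-1$ inside the black hole and $x_2>1$ beyond the cosmological horizon, both in the domain of holomorphy. Let $E_1$ and $E_2$ be the two-dimensional spaces of solutions near these points. The surfaces $x=x_1$ and $x=x_2$ are spacelike. Towards the future, $x$ decreases on the first and increases on the second. Omitting the delta function in $\omega$, the Klein-Gordon or Dirac product on $E=E_1\oplus E_2$ is therefore
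\beq
\langle(u,v),(u',v')\rangle=J(v,v')-J(u,u'). \label{product}
\eeq

Near the future horizons, $1+x$ and $1-x$ are positive multiples of $-U_b$ and $-U_c$, where the Kruskal coordinates $U_h$ grow towards the future. The Damour-Ruffini prescription for positive frequency, $-U_h\to-U_h+i0$, thus selects the path $\gamma_+$ from $x_1$ to $x_2$ which passes \emph{above} $x=-1$ and \emph{below} $x=1$. Negative frequency corresponds to the conjugate path $\gamma_-$. Let $T_\pm:E_1\to E_2$ be the continuation along $\gamma_\pm$, and set
\[
H_\pm=\{(u,T_\pm u):u\in E_1\}.
\]
An element $F\in H_\pm$ is determined by its restriction to $(-1,1)$. Let $k_h$ be the coefficient of $f_h^s$ in the expansion of this restriction at the horizon $h$. By mode stability, $F\mapsto(k_b,k_c)$ is a bijection. The element with $k_c=0$ behaves as $(-U_b\pm i0)^{\rho_b}$ on the past black hole horizon and vanishes on the past cosmological one, and conversely for $k_b=0$. So $H_+$ and $H_-$ are the positive and negative frequency modes which define the Unruh state $|U\rangle$ \cite{unruh,klein}.

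When a horizon is crossed along $\gamma_\pm$, the flux of $f_h^r$ is unchanged, while that of $f_h^s$ is multiplied by $\sigma e^{\mp\alpha_h}$. From (\ref{flux}) and (\ref{product}) we get
\beq
\langle F,F\rangle=\sum_{h=b,c}\eta_h\big(1-\sigma e^{\mp\alpha_h}\big)|k_h|^2,\qquad F\in H_\pm . \label{norm}
\eeq
This is also the norm computed on the past horizons. It is positive definite on $H_+$, and definite with sign $-\sigma$ on $H_-$, whatever the signs of the $\alpha_h$.

If $f$ is continued along $\gamma_-$, then $f^*$ is continued along $\gamma_+$. Hence, for $f$ in $H_-$ and $g$ in $H_+$, $J(f,g)$ has the same value at $x_1$ and $x_2$. It follows that $E=H_+\oplus H_-$ is an orthogonal sum. We call $P_\pm$ its projectors.

The field $\Psi$ defines operators $a(F)=\langle F,\Psi\rangle$ which satisfy
\begin{gather}
a(F)a(G)^\dagger-\sigma a(G)^\dagger a(F)=\langle F,G\rangle,\nonumber\\
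a(F)|U\rangle=0\ \ (F\in H_+),\qquad a(F)^\dagger|U\rangle=0\ \ (F\in H_-). \label{vac}
\end{gather}

Now we introduce
\beq
M=T_-T_+^{-1}:E_2\to E_2 .
\eeq
This is the monodromy along a figure eight, run anticlockwise around $x=-1$ and clockwise around $x=1$. Let $M_h$ be the anticlockwise monodromy around $h$, based at $x=0$. It has eigenvalue $1$ on $f_h^r$ and $\sigma e^{-\alpha_h}$ on $f_h^s$. The operator $M$ is conjugate to $M_c^{-1}M_b$, so that $\det M=e^{2\delta}$.

The operator $1-M$ is invertible, because $H_+\cap H_-=0$. For $v\in E_2$ put $z=(1-M)^{-1}v$. Then
\[
(0,v)=(T_+^{-1}z,\,z)-(T_+^{-1}z,\,Mz),
\]
where the first term lies in $H_+$ and the second in $H_-$. Consequently
\beq
C(v',v):=\langle P_+(0,v'),P_+(0,v)\rangle=J\big(v',(1-M)^{-1}v\big). \label{cov}
\eeq
No nonzero vector $(0,v)$ belongs to $H_+$ or to $H_-$. By (\ref{norm}), the forms $C$ and $\sigma(C-J)$ are then both positive definite.

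We diagonalize $J$ and $C$ simultaneously. This gives a basis $v_1,v_2$ of $E_2$ with $J(v_j,v_k)=\nu_j\delta_{jk}$. The signs are $\nu_1=1$ and $\nu_2=-\sigma$, as one sees by continuing $f_c^r$ and $f_c^s$ to $x_2$. By (\ref{cov}), $Mv_j=y_jv_j$ with $y_j$ real, and the two positivity conditions read
\[
\frac{\nu_j}{1-y_j}>0,\qquad \frac{\sigma\nu_jy_j}{1-y_j}>0 .
\]
For scalars this means $0<y_1<1<y_2$. For Dirac fields both $y_j$ are negative, and we order them so that $|y_1|\le|y_2|$. In both cases we may write $y_1=\sigma\Gamma_+$ and $y_2=\sigma/\Gamma_-$, with
\beq
\Gamma_\pm=e^{-\theta\pm\delta},\qquad
\cosh\theta=\tfrac12\sigma e^{-\delta}\tr M,\qquad\theta\geq0. \label{theta}
\eeq

It remains to show that $\Gamma_\pm$ are conditional probabilities. Put $u_j=T_+^{-1}v_j$. Then $(u_j,v_j)\in H_+$ and $(u_j,y_jv_j)\in H_-$, and the orthogonality of these spaces gives
\[
J(u_j,u_k)=y_j\nu_j\delta_{jk}.
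\]
Therefore
\begin{align*}
a_+&=a(0,v_1), & b_+&=-\Gamma_+^{-1/2}\,a(u_1,0)^\dagger,\\
a_-&=a(0,v_2)^\dagger, & b_-&=-\Gamma_-^{1/2}\,a(u_2,0)
\end{align*}
are four independent canonical annihilation operators. The $a_\pm$ act beyond the cosmological horizon, and the $b_\pm$ inside the black hole. The conditions (\ref{vac}) say that $|U\rangle$ is annihilated by
\[
a_+-\sqrt{\Gamma_+}\,b_+^\dagger,\quad b_+-\sigma\sqrt{\Gamma_+}\,a_+^\dagger,\quad
b_--\sqrt{\Gamma_-}\,a_-^\dagger,\quad a_--\sigma\sqrt{\Gamma_-}\,b_-^\dagger .
\]
Their solution, in terms of the vacuum $|0\rangle$ of $a_\pm$ and $b_\pm$, is
\beq
|U\rangle=\big[(1-\sigma\Gamma_+)(1-\sigma\Gamma_-)\big]^{\sigma/2}
\exp\Big(\sqrt{\Gamma_+}\,a_+^\dagger b_+^\dagger+\sqrt{\Gamma_-}\,b_-^\dagger a_-^\dagger\Big)|0\rangle . \label{state}
\eeq
This proves (\ref{main}). A pair of the first kind carries $(\omega,m,e)$ out of the black hole, and a pair of the second kind carries it in. The two kinds are independent, and
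\[
P_\pm(n)=\Gamma_\pm^{\,n}P_\pm(0),
\]
with $n\leq1$ for fermions. For scalars $\Gamma_\pm<1$ in every mode, the superradiant ones included.

The eigenvector $(u_1,v_1)$ is a straddling mode whose inner and outer parts have relative weight $\Gamma_+$. The reading of $\Gamma$ proposed in \cite{bcd} is thus exact, provided that the mode straddles both horizons and is an eigenvector of $M$. Since (\ref{state}) is a Schmidt decomposition, $\Gamma_\pm$ do not depend on a choice of particles on either side. They are also independent of $x_1$, $x_2$ and of the regular gauge and coordinates, because changing these only conjugates $M$. In the original variable $R$ the monodromy is $\sigma e^{-\delta}M$, with eigenvalues $e^{\pm\theta}$. So $\theta$ takes the place of the closed-contour action of \cite{chowdhury}, and $\delta$ that of the temporal contribution of \cite{akhmedov}.

The net number of emitted quanta is $N=a_+^\dagger a_+-a_-^\dagger a_-$. Summing over $n$, we find
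\beq
G(\xi):=\langle e^{\xi N}\rangle
=\left[\frac{e^\xi\det(1-M)}{\det(1-e^\xi M)}\right]^\sigma
=\left[\frac{\cosh\theta-\sigma\cosh\delta}{\cosh\theta-\sigma\cosh(\delta+\xi)}\right]^\sigma . \label{gen}
\eeq

\section{Charged Nariai manifold}\label{sec-nariai}

In the notation of \cite{bcd}, the metric and the potential are
\[
ds^2=\frac1A(-\sin^2\chi\,d\psi^2+d\chi^2)+\frac1B\,d\Omega^2,\qquad A_\psi=-Q\frac BA\cos\chi .
\]
We put $x=\cos\chi$ and take $\omega$ conjugate to $\psi$. The radial equations \cite{bcd,bcd-dirac} are (\ref{kg}) and (\ref{dirac}) with $D=1$, constant $V$ and $w$, and
\[
q=\omega+\lambda x,\quad \lambda=\frac{eQB}{A},\quad
V=\frac{m_0^2+B\,l(l+1)}{A},\quad |w|^2=\frac{m_0^2+B(j+\frac12)^2}{A}.
\]
We may take $\lambda\geq0$. Here $\alpha=2\pi\omega$ and $\delta=2\pi\lambda$. We define
\[
\mu^2=\lambda^2+V-\tfrac14\quad\text{(scalars)},\qquad \mu^2=\lambda^2+|w|^2\quad\text{(Dirac)}.
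\]

The only singular point besides the horizons is at infinity. Put $g=e^{-i\lambda x}f$, which has the same monodromy as $f$. For scalars,
\[
g=(1+x)^{i(\omega-\lambda)/2}(1-x)^{i(\omega+\lambda)/2}R,
\]
and (\ref{kg}) gives $R\sim x^{-1/2\pm i\mu}$ at infinity. For Dirac fields, (\ref{direg}) gives
\[
xg'=\left[\begin{pmatrix}i(\omega-\lambda)-\frac12&w\\-\bar w&i(\omega+\lambda)-\frac12\end{pmatrix}+O(1/x)\right]g .
\]
In both cases infinity is a regular singular point for $g$, with exponents $i\omega-\frac12\pm i\mu$.

A solution holomorphic at both horizons is entire and has power growth, so $g$ is a polynomial. If $n$ is its degree, then $\omega=\pm\mu-i(n+\frac12)$. Since $\mu^2\geq-\frac14$, this proves mode stability. The only marginal case is $\omega=0$ for the massless neutral s-wave, a frequency that we have left out.

The product of $M_c$ and $M_b$ is the monodromy along a large circle, so
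\[
\tr(M_cM_b)=-2e^{-2\pi\omega}\cosh2\pi\mu .
\]
For $2\times2$ matrices the Cayley-Hamilton theorem gives
\[
\det M_c\,\tr(M_c^{-1}M_b)=\tr M_c\tr M_b-\tr(M_cM_b).
\]
Hence
\[
\tr M=\sigma e^{\alpha_c}\Big[(1+\sigma e^{-\alpha_b})(1+\sigma e^{-\alpha_c})+2e^{-2\pi\omega}\cosh2\pi\mu\Big].
\]
Inserting this in (\ref{theta}), we obtain (\ref{law}).

The same law governs rotating black holes near the Nariai limit. In (\ref{knds}), let $\epsilon\to0$ along a smooth family with $D\to D_0>0$. Write the frequency as
\[
\omega_0+\frac{\epsilon D_0}{\Xi(r_0^2+a_0^2)}\,\omega,
\]
where $\omega_0$ makes the numerator of $q$ vanish at $r_0$. Then $q=\omega+\lambda x+O(\epsilon)$, with $\lambda=(2\Xi r_0\omega_0-eQ)/D_0$, while $D$, $V$, $w$ are constant up to $O(\epsilon)$. The contour stays away from the singular points, so $M$ depends smoothly on $\epsilon$. For each fixed stable mode, the formula for $\cosh\theta$ in (\ref{law}) therefore holds up to $O(\epsilon)$, with $V/D_0$ in place of $V$ in $\mu^2$.

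\section{Comparison with the HJ formalism on the Nariai manifold}\label{sec-compare}

Put $c=\cosh2\pi\mu+\sigma\cosh2\pi\lambda\geq0$, so that $\cosh\theta=\cosh2\pi\omega+c$. The horizon rate $\Gamma_b=e^{-2\pi(\omega-\lambda)}$ equals $\Gamma_+$ only if $\omega\ge0$ and $c=0$. For Dirac fields $c>0$, because $w\neq0$. For scalars, $c=0$ requires $\lambda=V=0$. So the massless neutral s-wave, whose fluxes were computed in \cite{bcd}, is the only partial wave for which $\Gamma_b$ is the exact probability. At fixed $\omega$ and $\lambda$, the ratio $\Gamma_+/\Gamma_b$ tends to zero as $\mu$ grows.

The HJ method does much better if the barrier is included. Consider scalars with $V\geq\frac14$, so that $\mu\geq\lambda$. With the usual shift $V\to V-\frac14$, the radial momentum is
\[
p=\frac{\sqrt{(\omega+\lambda x)^2-(1-x^2)(V-\frac14)}}{1-x^2}.
\]
The discriminant of the radicand is $4(V-\frac14)(\mu^2-\omega^2)$. Thus for $V>\frac14$ there is a forbidden interval in $[-1,1]$ exactly when $|\omega|<\mu$. Expanding a contour around this interval, and collecting the residues at $x=\pm1$ and at infinity, we get
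\[
2\int|p|\,dx=2\pi\mu-\pi|\omega-\lambda|-\pi|\omega+\lambda|=2\pi\big(\mu-\max(|\omega|,\lambda)\big).
\]
To this we add the horizon contributions $\max(\alpha_b,0)$ and $\max(-\alpha_c,0)$. The action for moving a charge $e$ from the black hole to the cosmological region is then, for all $\omega$,
\beq
2\,\mathrm{Im}\,S=\Theta-2\pi\lambda,\qquad \Theta=2\pi\max(|\omega|,\mu). \label{action}
\eeq
For $\omega>\mu$ this is the Hawking action. For $|\omega|<\mu$ it is the action of the Schwinger instanton in $dS_2$ \cite{frob}.

By (\ref{law}),
\[
\cosh\Theta<\cosh\theta\leq3\cosh\Theta\leq\cosh(\Theta+\arccosh3).
\]
Since $e^{-\arccosh 3}=3-2\sqrt2$, we conclude that
\beq
(3-2\sqrt2)\,e^{-2\,\mathrm{Im}\,S}\leq\Gamma_+<e^{-2\,\mathrm{Im}\,S}. \label{bounds}
\eeq
This holds for all energies and charges and all $V\geq\frac14$, with no semiclassical limit. Both constants are optimal, as shown by the limits $\omega,\lambda,\mu\to0$ and $|\omega|\to\infty$. In short, the HJ formalism keeps the largest of the three terms in (\ref{law}).

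\section{Statistics of the emitted charge and decay of the vacuum}\label{sec-total}

We now sum over frequencies in one partial wave on the Nariai manifold, excluding the massless neutral s-wave. The occupation numbers $n_\pm=\Gamma_\pm/(1-\sigma\Gamma_\pm)$ are then bounded and integrable in $\omega$. We count quanta in wave packets. If $a_\pm(\psi)$ are the Fourier transforms of $a_\pm(\omega)$, we set
\[
N_\tau=\int_0^\tau\big(a_+^\dagger a_+-a_-^\dagger a_-\big)\,d\psi .
\]
Let $\hat n_\pm$ be the convolution operator with symbol $n_\pm$, compressed to $[0,\tau]$. The reduced state given by (\ref{state}) is quasi-free, so
\[
\langle e^{\xi N_\tau}\rangle=\prod_\pm\det\big(1-\sigma(e^{\pm\xi}-1)\hat n_\pm\big)^{-\sigma}.
\]
We use the Kac-Szeg\H{o} theorem \cite{kac}. For a real, bounded, integrable symbol $n$, and for $\phi$ smooth on an interval containing $0$ and the closure of its range, with $\phi(0)=0$, it states that $\tau^{-1}\tr\phi(\hat n)\to\int\phi(n)\,d\omega/2\pi$. Therefore
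\[
\mathcal F(\xi):=\lim_{\tau\to\infty}\frac1\tau\log\langle e^{\xi N_\tau}\rangle
=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\log G(\xi).
\]
This holds for all real $\xi$ for fermions, and for $\cosh(2\pi\lambda+\xi)<1+c$ for scalars.

Integrating $\int_{\mathbb R}dt/(\cosh t+\cosh y)=2y/\sinh y$ with respect to $\cosh y$, we have, for $s,s_0>-1$,
\beq
\int_{-\infty}^\infty\frac{d\omega}{2\pi}\log\frac{\cosh2\pi\omega+s}{\cosh2\pi\omega+s_0}
=\frac{\arccosh^2s-\arccosh^2s_0}{4\pi^2}. \label{integral}
\eeq
Here $\arccosh^2s=-\arccos^2s$ for $|s|<1$. With (\ref{law}) and (\ref{gen}) we obtain
\beq
\mathcal F(\xi)=\sigma\left[\mu^2-\frac{1}{4\pi^2}\arccosh^2\Big(\cosh2\pi\mu+\sigma\cosh2\pi\lambda-\sigma\cosh(2\pi\lambda+\xi)\Big)\right]. \label{fcs}
\eeq
This generates all the cumulants of the emitted charge per unit $\psi$, in units of $e$. A function of the same $\arccosh^2$ type describes the noise of diffusive conductors \cite{lee}. The first two cumulants are given by
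\begin{align}
\mathcal F'(0)&=\frac{\mu}{\pi}\,\frac{\sinh2\pi\lambda}{\sinh2\pi\mu},\label{mean}\\
\frac{\mathcal F''(0)}{\mathcal F'(0)}&=\coth2\pi\lambda+\sigma\,\frac{\sinh2\pi\lambda}{\sinh2\pi\mu}\Big(\coth2\pi\mu-\frac1{2\pi\mu}\Big).\label{fano}
\end{align}
Eq.~(\ref{mean}) reproduces the renormalized current of \cite{frob}, eq.~(5.14), which was found by a different method; see \cite{stahl} for fermions. The Fano factor (\ref{fano}) shows the bunching of bosons and the antibunching of fermions.

The four-dimensional result is the sum of (\ref{fcs}) over partial waves, with weights $2l+1$ or $2(2j+1)$. For large $\mu$, each term at finite $\tau$ is bounded by a constant times $\int(n_++n_-)\,d\omega=O(\mu e^{-2\pi\mu})$. So the sum converges and commutes with the limit $\tau\to\infty$.

Next we consider the probability $\prod_\pm\det(1+\sigma\hat n_\pm)^{-\sigma}$ that no pair straddles the two horizons. By the same theorem it decays at the rate
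\begin{align*}
2\,\mathrm{Im}\,W&=-\sigma\int\frac{d\omega}{2\pi}\log\big[(1-\sigma\Gamma_+)(1-\sigma\Gamma_-)\big]\\
&=\sigma\int\frac{d\omega}{2\pi}\Big[\theta-\log(2\cosh2\pi\omega+2\cosh2\pi\mu)\Big].
\end{align*}
We subtract $2\pi|\omega|$ from both terms in the last bracket. The second then integrates to $\mu^2+\frac1{12}$, by (\ref{integral}) and an elementary integral at $\mu=0$. The integral of the first vanishes at $c=0$, and its derivative in $c$ is
\[
\frac1{2\pi^2}\int_1^\infty\frac{dv}{\sqrt{(v^2-1)((v+c)^2-1)}}
=\frac{1}{\pi^2(2+c)}\,\mathbf K\Big(\frac{|2-c|}{2+c}\Big).
\]
Here we shifted $v$ by $c/2$, and $\mathbf K$ is the complete elliptic integral as a function of the modulus. Thus, in each partial wave,
\beq
2\,\mathrm{Im}\,W=\sigma\left[\frac1{\pi^2}\int_0^c\mathbf K\Big(\frac{|2-u|}{2+u}\Big)\frac{du}{2+u}-\mu^2-\frac1{12}\right]. \label{imw}
\eeq
In the limit of the massless neutral s-wave this tends to $1/6$. That is $-4\int_0^\infty\log(1-e^{-2\pi\omega})\,d\omega/2\pi$, the thermal expression of \cite{bcd} counted for particles and antiparticles at two horizons.

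\section{Hawking emission in the S-matrix formalism}\label{sec-smatrix}

We return to the general background of sect.~\ref{sec-hj}. A wave sent out from the black hole horizon is described by
\[
f_c^r=\mathcal A f_b^s+\mathcal B f_b^r .
\]
The ratio of the transmitted to the incident flux is $\mathcal T=\eta_b\eta_c/|\mathcal A|^2$. Flux conservation gives $1/\mathcal T=1+\eta_b\eta_c|\mathcal B|^2$.

Let $\Pi_h$ be the $J$-orthogonal projector on $f_h^s$. Then
\[
M_b=1+(\sigma e^{-\alpha_b}-1)\Pi_b,\qquad M_c^{-1}=1+(\sigma e^{\alpha_c}-1)\Pi_c .
\]
By (\ref{flux}), $\tr[\Pi_b(1-\Pi_c)]=\eta_b\eta_c|J(f_b^s,f_c^r)|^2=1/\mathcal T$. Hence
\[
\tr M=1+e^{2\delta}+\frac{(1-\sigma e^{-\alpha_b})(\sigma e^{\alpha_c}-1)}{\mathcal T}.
\]
The quantity $\cosh\alpha-\sigma\cosh\delta$ has the sign $\eta_b\eta_c$. So (\ref{theta}) becomes
\beq
\cosh\theta=\sigma\cosh\delta+\frac{\cosh\alpha-\sigma\cosh\delta}{\mathcal T}
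=\cosh\alpha+\big|\cosh\alpha-\sigma\cosh\delta\big|\,|\mathcal B|^2 . \label{grey}
\eeq
In particular $\theta\geq|\alpha|$, and we obtain
\beq
\Gamma_+\leq\min(\Gamma_b,\Gamma_c^{-1}),\qquad
\Gamma_-\leq\min(\Gamma_c,\Gamma_b^{-1}),\qquad
\frac{\Gamma_+}{\Gamma_-}=\frac{\Gamma_b}{\Gamma_c}. \label{general}
\eeq
The two inequalities are equalities if and only if $\mathcal B=0$. Thus the HJ horizon rates give the ratio of the two probabilities exactly, but bound each of them only from above.

Eq.~(\ref{grey}) also provides three checks against known results. First, with $n_h=(e^{\alpha_h}-\sigma)^{-1}$, it turns (\ref{gen}) into
\[
G^{-\sigma}=1-\sigma\mathcal T\big[n_b(1+\sigma n_c)(e^\xi-1)+n_c(1+\sigma n_b)(e^{-\xi}-1)\big],
\]
which is the Levitov-Lesovik formula \cite{levitov} and its bosonic analogue. Second, for $\alpha_c\to\infty$ at fixed $\mathcal T$ it gives $\Gamma_-\to0$ and $\Gamma_+\to\mathcal T/(e^{\alpha_b}-\sigma+\sigma\mathcal T)$. This is the law for an asymptotically flat black hole \cite{bekenstein,sannan}. Third, together with (\ref{law}) it gives on the Nariai manifold
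\[
\mathcal T=\frac{\cosh2\pi\omega-\sigma\cosh2\pi\lambda}{\cosh2\pi\omega+\cosh2\pi\mu},
\]
which for scalars agrees with the fluxes computed from hypergeometric functions in \cite{chen1}.

\section{Conclusions}

The tunneling picture becomes exact for de Sitter black holes when the Damour-Ruffini continuation is carried through both horizons. The state is then the pair state (\ref{state}), and its conditional probabilities are read from the eigenvalues of a figure-eight monodromy. The usual HJ rates are the reflectionless case and, in general, upper bounds. On the charged Nariai manifold we have obtained the exact exponent (\ref{law}) for all scalar and Dirac modes, the optimal comparison (\ref{bounds}) with the classical action for scalars with $V\geq\frac14$, the complete long-time statistics (\ref{fcs}) of the emitted charge, and the decay rate (\ref{imw}). We have not included the self-gravitation of the quanta, which is central to the approach of \cite{parikh}.

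\end{document}
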